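\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,tikz,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{decotheorem}{Decoration Theorem}

\newcommand{\C}{\mathbb C}
\newcommand{\HH}{\mathcal H}
\newcommand{\LL}{\mathcal L}
\newcommand{\MM}{\mathcal M}
\newcommand{\UU}{\mathcal U}
\newcommand{\VV}{\mathcal V}
\newcommand{\WW}{\mathcal W}
\newcommand{\eps}{\varepsilon}
\newcommand{\sm}{\setminus}
\newcommand{\ovl}{\overline}

\begin{document}

\title{A Short Proof of the Decoration Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof that the decorations of a small copy of the Mandelbrot set, or of a Multibrot set, shrink to points. The known proofs rely on local connectivity at finitely renormalizable parameters. We replace that theorem by a first entry argument which works in all degrees at once.
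\end{abstract}

\maketitle

\section{Introduction}

Fix $d\ge2$, and let $\MM$ be the set of parameters $c$ for which $z^d+c$ has connected Julia set. This is the Mandelbrot set if $d=2$, and a Multibrot set in general. Every hyperbolic component of period at least two is the main component of a \emph{small copy} of $\MM$ inside $\MM$ (see Section~\ref{sec:copies}). The following statement was conjectured by Lyubich and Schleicher, and by Petersen.

\begin{decotheorem}
Let $\MM_s$ be a small copy of $\MM$ and let $\eps>0$. Only finitely many components of $\MM\sm\MM_s$ have diameter $\eps$ or more.
\end{decotheorem}

It was proved by Dudko \cite{D} and, independently, by Petersen and Roesch \cite{PR}. Both proofs begin with Yoccoz's theorem on local connectivity of $\MM$ at finitely renormalizable parameters \cite{Hu}; for $d>2$ one needs its extension \cite{AKLS}, based on the work of Kahn and Lyubich. This forces large components to accumulate on a smaller copy inside $\MM_s$, and the annuli needed for the proof are then built from that copy.

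The proof below uses neither these theorems nor a smaller copy. It relies on the classical description of wakes and small copies, on the shrinking of the limbs of a hyperbolic component, and on the $\lambda$-lemma, all of which the earlier proofs need as well. The new step is Proposition~\ref{prop:pullback}: we look at the closest approach of the critical orbit to the $\beta$-fixed point of the renormalization. Primitive and satellite copies are treated together.

\medskip
\noindent\textbf{Remark.} Several ingredients are borrowed. Annuli are carried to the parameter plane by holomorphic motions, following Shishikura \cite{R} and Lyubich \cite{L2}. A point near a repelling vertex of a puzzle piece is pushed away from the vertex by the dynamics, as in \cite[Lemma~4.5]{L1}. Both devices appear in \cite{D} and \cite{PR}. Our first case is a counterpart of the ``simple case'' of \cite{D}, and our second is close in spirit to the easy, non-persistently recurrent, case of Yoccoz's theorem.

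\medskip
\noindent\textbf{Remark.} Homeomorphisms of compact sets are uniformly continuous. Hence the theorem passes to the connectedness locus of any family that straightens homeomorphically onto $\MM$, as in \cite{DH}.

\subsection{Terminology and Notation}
We write $f=f_c(z)=z^d+c$ and often omit the index $c$. Calligraphic letters denote sets of parameters. The Green function $G_c$ of $f_c$ is called the \emph{height}, and $\phi_c$ is the B\"ottcher coordinate. We put $G(c)=G_c(c)$ and $\Phi(c)=\phi_c(c)$. Thus $\MM=\{G=0\}$, and $\Phi$ maps $\C\sm\MM$ conformally onto the exterior of the unit disk.

A \emph{ray pair} consists of two rays and their common landing point, the \emph{vertex}. A \emph{sector} is a domain bounded by one ray pair, and a \emph{strip} is a domain bounded by two disjoint ray pairs. They are open and are not truncated. The \emph{angles} of such a domain are the angles of the rays that lie in it near infinity. Holomorphic motions of rays always preserve angles and heights.

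A domain $X$ is \emph{nice} if $f^j(\partial X)\cap X=\emptyset$ for all $j\ge0$. For example, every component of the complement of a closed forward invariant set is nice.

\subsection{Outline of the paper}
Section~\ref{sec:background} states the background. In Section~\ref{sec:comb} we show that, along a subsequence of decorations, the critical value lands at a late time well inside a fixed nice domain, and that this domain pulls back conformally along the orbit. In Section~\ref{sec:proof} we deduce that each of these decorations is surrounded by an annulus of definite modulus on which $G$ is small. This gives the theorem.

\section{Wakes, limbs, and holomorphic motions}
\label{sec:background}

Let $\HH$ be a hyperbolic component of period $p\ge2$. The two parameter rays landing at its root bound an open sector $\WW\supset\HH$, the \emph{wake} of $\HH$. A \emph{satellite} of $\HH$ is a hyperbolic component that bifurcates directly from $\HH$.

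\begin{proposition}[Wakes; see \cite{Mi,EMS}]
\label{prop:wakes}
For $c\in\WW$ the following hold.
\begin{enumerate}
\item[(a)] The dynamic rays at the two angles of $\partial\WW$ have period $p$ and land at a common repelling point $\beta$. Let $\Gamma$ be the union of the orbit of $\beta$ and all rays landing on it. The two rays bound a sector $Y\ni c$, which is a component of $\C\sm\Gamma$.
\item[(b)] Pulling $Y$ back $p$ times along the orbit of $\partial Y$ gives a domain $S\subset Y$. The map $f^p\colon S\to Y$ is a branched covering of degree $d$ whose only critical value is $c$, and $f^j(S)\cap Y=\emptyset$ for $0<j<p$. The boundary of $S$ consists of $\partial Y$ and $d-1$ further ray pairs. These bound the \emph{side sectors}, which are the components of $Y\sm\ovl S$. The set $\Gamma\cup\partial S$ moves holomorphically over $\WW$.
\item[(c)] Let $\HH'$ be a satellite of $\HH$ of period $pq$, and mark its objects by primes. Then $\ovl{\WW'}\subset\WW$. For $c\in\WW'$ we have $\ovl{Y'}\subset Y$, the point $\beta'$ lies in $S$ and is fixed by $f^p$, and $f^p$ permutes transitively the $q$ rays landing at $\beta'$.
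\end{enumerate}
\end{proposition}

We note two consequences of (b) and (c). The point $\beta'$ is the only point of its orbit in $Y$. Also, $S'$ is a pullback of $Y'$ by the $q$-th iterate of $f^p\colon S\to Y$, so $f^{pj}(S')\subset S$ for $0\le j<q$.

\begin{proposition}[Limbs; see \cite{Hu,S1}]
\label{prop:limbs}
The set $(\MM\cap\WW)\sm\ovl\HH$ is covered by the pairwise disjoint wakes $\WW'$ of the satellites of $\HH$. For every $\eps>0$, only finitely many of the limbs $\MM\cap\WW'$ have diameter $\eps$ or more.
\end{proposition}

The first assertion is the absence of ``ghost limbs'', and it implies the second. Indeed, a Hausdorff limit of distinct closed limbs avoids $\HH$ and every $\WW'$, so it lies in $\partial\HH$. Any two points of $\partial\HH$ are separated by a curve made of an arc in $\HH$ and two rays landing at roots of satellites. Only two closed limbs meet such a curve, so the limit is a single point.

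\begin{proposition}[The $\lambda$-lemma; see \cite{Sl} and {\cite[\S2.2]{L2}}]
\label{prop:lambda}
Let $\VV$ be a Jordan domain with base point $c_*$, and let $\VV'\Subset\VV$.
\begin{enumerate}
\item[(a)] Every holomorphic motion of a subset of $\C$ over $\VV$ extends to a holomorphic motion $h_c$ of $\C$ by homeomorphisms.
\item[(b)] Let $\UU\subset\VV'$ and $D\subset\C$ be domains, and let $F$ be holomorphic on $\UU$ with $F(c)\in h_c(D)$. Suppose that for every $w\in D$ the function $F(c)-h_c(w)$ has exactly one zero in $\UU$, counted with multiplicity. Then $c\mapsto h_c^{-1}(F(c))$ is a $\kappa$-quasiconformal homeomorphism $\UU\to D$, where $\kappa$ depends only on $\VV$, $\VV'$, and $c_*$.
\end{enumerate}
\end{proposition}

\section{The Combinatorial Construction}
\label{sec:comb}

\subsection{Small copies and their decorations}
\label{sec:copies}

From now on $p,\beta,Y,S$ refer to a fixed component $\HH_0$ with wake $\WW_0$. We write
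\[
g=f^p\colon \ovl S\to\ovl Y .
\]
All iterates and preimages under $g$ are those of this restricted map. The \emph{small copy} $\MM_s$ is the closure of the set of $c\in\MM\cap\WW_0$ whose $g$-orbit never leaves $\ovl S$. It contains the closures of $\HH_0$, of its satellites, of their satellites, and so on \cite{DH,S2}.

One component of $\MM\sm\MM_s$ lies outside $\WW_0$. The others are the \emph{decorations}. Each decoration $\LL$ is a component of $\MM\sm\{a\}$ for a Misiurewicz parameter $a\in\MM_s\cap\partial\MM$, its \emph{tip}, and every Misiurewicz parameter cuts $\MM$ into finitely many parts. For these classical facts see \cite[\S3]{S2} and \cite[Corollary~6.5]{S1}.

For $c\in\LL$ the orbit of $c$ leaves $\ovl S$, so it never meets the invariant set $\partial S$. Hence there are a side sector $Z$ and an \emph{escape time} $n\ge0$ with
\begin{equation}
\label{eq:escape}
c,\ g(c),\ \dots,\ g^{n-1}(c)\in S,\qquad g^n(c)\in Z .
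\end{equation}
Both $n$ and $Z$ are locally constant, so they depend only on $\LL$. At the tip, $g^n(a)$ is the vertex of $Z$, and so $f_a^{p(n+2)}(a)=f_a^{p(n+1)}(a)$. This equation has finitely many solutions. Therefore \emph{only finitely many decorations have a given escape time}.

\begin{lemma}
\label{lem:chain}
Suppose that infinitely many decorations have diameter at least $\eps$. Then there are components $\HH_1,\dots,\HH_5$, with $\HH_{i+1}$ a satellite of $\HH_i$ for $0\le i<5$, such that the wake of $\HH_5$ contains infinitely many of these decorations.
\end{lemma}

\begin{proof}
Assume that infinitely many of them lie in the wake of $\HH_i$. Each is connected and misses $\ovl{\HH_i}\subset\MM_s$, so it lies in a single limb of $\HH_i$. By Proposition~\ref{prop:limbs}, only finitely many limbs are large enough. One of these contains infinitely many of the decorations, and it determines $\HH_{i+1}$.
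\end{proof}

We fix such a chain, and write $\WW_i,\Gamma_i,Y_i,S_i$ for the objects attached to $\HH_i$; thus $Y_0=Y$ and $S_0=S$. The wakes $\WW_3,\WW_4,\WW_5$ will be used only in Step~2 of Proposition~\ref{prop:annuli}.

\subsection{Two nests of strips}

Let $c\in\WW_2$. Denote the vertices of $Y_1$ and $Y_2$ by $\alpha$ and $\gamma$, and let $q$ be the number of rays landing at $\alpha$. Both $\beta$ and $\alpha$ are fixed by $g$. We define two nice strips (Figure~\ref{fig}).
\begin{itemize}
\item $B_0$ is the component of $\C\sm(\Gamma_0\cup\Gamma_1)$ that lies in $Y_0$ along $\partial Y_0$. Its vertices are $\beta$ and $\alpha$.
\item $A_0$ is the component of $\C\sm(\Gamma_1\cup\Gamma_2)$ that lies in $Y_1$ along $\partial Y_1$. Its vertices are $\alpha$ and $\gamma$.
\end{itemize}
Let $B_{k+1}$ be the component of $g^{-1}(B_k)$ with $\beta$ on its boundary. Let $A_{j+1}$ be the component of $g^{-1}(A_j)$ with $\alpha$ on its boundary.

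\begin{figure}[ht]
\begin{tikzpicture}[scale=1,font=\small]
\fill[gray!25] (2.4,-.4) rectangle (4.2,.4);
\fill[gray!25] (6.4,-.4) rectangle (7.6,.4);
\draw (0,0)--(11,0);
\foreach \x in {0,1.1,2.4,4.2,5.4,6.4,7.6,9.4} \draw (\x,-.4)--(\x,.4);
\node[above] at (0,.4) {$\beta$};
\node[above] at (5.4,.4) {$\alpha$};
\node[above] at (9.4,.4) {$\gamma$};
\node[above] at (3.3,.4) {$E_B$};
\node[above] at (7,.4) {$E_A$};
\fill (10.4,0) circle (1.5pt) node[above] {$c$};
\draw[<->] (0,-.65)--node[below]{$B_2$}(1.1,-.65);
\draw[<->] (0,-1.35)--node[below]{$B_1$}(2.4,-1.35);
\draw[<->] (0,-2.05)--node[below]{$B_0$}(5.4,-2.05);
\draw[<->] (4.2,-.65)--node[below]{$A_{\ell+q}$}(5.4,-.65);
\draw[<->] (5.4,-.65)--node[below]{$A_{2q}$}(6.4,-.65);
\draw[<->] (5.4,-1.35)--node[below]{$A_q$}(7.6,-1.35);
\draw[<->] (5.4,-2.05)--node[below]{$A_0$}(9.4,-2.05);
\end{tikzpicture}
\caption{The two nests, schematically. Vertical bars are ray pairs. Side sectors are not shown.}
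\label{fig}
\end{figure}

\begin{lemma}
\label{lem:nests}
\begin{enumerate}
\item[(a)] The maps $g\colon B_{k+1}\to B_k$ and $g\colon A_{j+1}\to A_j$ are conformal isomorphisms of strips. The boundaries of all these strips move holomorphically over $\WW_2$, and their $g$-orbits never leave $\ovl S$.
\item[(b)] We have $B_{k+1}\subset B_k$ and $A_{j+q}\subset A_j$, and $A_\ell\subset B_0$ for some $\ell$.
\item[(c)] The sets
\[
E_B=B_0\sm\ovl{B_1\cup A_{\ell+q}}\qquad\text{and}\qquad E_A=A_q\sm\ovl{A_{2q}}
\]
satisfy $\ovl{E_B}\subset B_0$ and $\ovl{E_A}\subset A_0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Since the $\Gamma_i$ are forward invariant, $B_k$ avoids $\Gamma_0\cup\Gamma_1$ and $A_j$ avoids $\Gamma_0\cup\Gamma_1\cup\Gamma_2$. Now $\beta\notin\ovl{Y_1}$ and $\alpha\notin\ovl{Y_2}$, so $B_k$ is disjoint from $Y_1$ and $A_j$ is disjoint from $Y_2$. Thus none of the closures contains the critical value $c$. Hence every pullback is conformal, and the motion of $\Gamma_0\cup\Gamma_1\cup\Gamma_2$ lifts to the boundaries. These boundaries are eventually mapped into $\partial Y$ or into the closed rays at $\alpha$ or $\gamma$. The $g$-orbits of $\alpha$ and of the periodic point $\gamma\in S_1$ lie in $S$, by the remarks after Proposition~\ref{prop:wakes}, and so do the rays landing on them.

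(b) The strip $B_1$ lies in $Y$ along $\partial Y$ and avoids $\Gamma_0\cup\Gamma_1$, so $B_1\subset B_0$. Near $\alpha$, the map $g$ permutes cyclically the $q$ sectors between the rays landing at $\alpha$, and each of $B_0,A_0,A_1,\dots$ fills one of these sectors. So $A_q$ fills the same sector as $A_0$, and some $A_\ell$ fills the same sector as $B_0$. As the $A_j$ avoid $\partial A_0\cup\partial B_0$, we get $A_q\subset A_0$ and $A_\ell\subset B_0$. The other inclusions follow by pulling back.

(c) The strips $B_1$ and $A_{\ell+q}$ are one-sided neighborhoods in $B_0$ of the two ray pairs bounding $B_0$. This gives the first inclusion. Likewise, $A_{2q}$ is a one-sided neighborhood in $A_q$ of the ray pair at $\alpha$. The other ray pair of $A_q$ lies in $A_0$. Otherwise it would be the other ray pair of $A_0$, and then $A_q=A_0$; but the angles of $A_q$ have $d^{-pq}$ times the total length of those of $A_0$.
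\end{proof}

For a side sector $Z$ and $N\ge1$, let $T=T_{Z,N}$ be the union of $\ovl Z$ and the component of $g^{-1}(B_N)$ attached to $Z$. This is a sector containing $\ovl Z$, and its boundary also moves holomorphically over $\WW_2$.

The sector $T$ is nice. Indeed, $g^{N+1}$ maps $\partial T$ into the forward invariant set $\Gamma_1$, and maps $T\sm\ovl Z$ onto $B_0$, which avoids $\Gamma_1$. So the $f$-orbit of $\partial T$ misses $T\sm\ovl Z$. It also misses $\ovl Z$, because the $g$-orbit of $\partial T$ stays in $S$ and the intermediate iterates lie outside $Y$.

\subsection{Conformal pullbacks}

\begin{definition}
A \emph{target} is one of the pairs
\[
(X,E)=(T_{Z,N},Z),\qquad (B_0,E_B),\qquad (A_0,E_A).
\]
A decoration $\LL\subset\WW_2$ \emph{reaches} the target at time $t$ if $g^t(c)\in E$ for all $c\in\LL$ and if, for some $c\in\LL$, there is a branch of $g^{-t}$ on $X$ that sends $g^t(c)$ to $c$.
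\end{definition}

In every target, $X$ is a nice sector or strip and $\ovl E\subset X$.

\begin{proposition}[Conformal Pullbacks]
\label{prop:pullback}
Every infinite family of decorations in $\WW_2$ contains a sequence $\LL_\nu$ whose members reach one and the same target, at times $t_\nu\to\infty$.
\end{proposition}

\begin{proof}
For each decoration $\LL$ of the family choose $c\in\LL$. Let $n$ be its escape time and put $z_t=g^t(c)$ for $0\le t\le n$. We make three observations.

\begin{enumerate}
\item[(i)] No $z_t$ lies on the boundary of a side sector or of a strip $A_j$ or $B_k$, because these boundaries never leave $\ovl S$. This is true for every $c$ in the connected set $\LL$. So if $z_t\in E$ for the chosen $c$, then the same holds on all of $\LL$.
\item[(ii)] If $z_t\in A_j\cup B_j$, then $z_t$ stays in $S$ for $j$ steps, so $t+j\le n$.
\item[(iii)] If $z_t$ is the first point of the orbit in a simply connected domain $W\subset Y$, then there is a branch of $g^{-t}$ on $W$ that sends $z_t$ to $c$. Indeed, the critical values of $g^t$ are $z_0,\dots,z_{t-1}$.
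\end{enumerate}

Let $k=k(\LL)$ be the largest index such that the orbit visits $B_k$; put $k=0$ if there is none. It is finite by (ii). After passing to a sequence of distinct decorations, we are in one of two cases.

\smallskip
\emph{Case 1: $k<N$ for a fixed $N$.} We may assume that the side sector $Z$ in \eqref{eq:escape} is always the same. For $t<n$ we have $z_t\in S$ and $z_{t+1}\notin B_N$, so $z_t\notin T_{Z,N}$. Thus $z_n\in Z$ is the first point of the orbit in $T_{Z,N}$. By (iii), $\LL$ reaches $(T_{Z,N},Z)$ at time $n$, and $n\to\infty$ along the sequence.

\smallskip
\emph{Case 2: $k\to\infty$.} Let $z_r$ be the first point of the orbit in $B_k$. By the choice of $k$, it is not in $B_{k+1}$. Since $g^k\colon B_k\to B_0$ is conformal, (iii) gives a branch of $g^{-(r+k)}$ on $B_0$ that sends the point
\[
z=z_{r+k}\in B_0\sm B_1
\]
to $c$. If $z\notin A_{\ell+q}$, then by (i) the decoration reaches $(B_0,E_B)$ at time $r+k$.

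Otherwise, let $j\in\{\ell,\ell+q,\ell+2q,\dots\}$ be maximal with $z\in A_{j+q}$; it exists by (ii). Then $A_j\subset B_0$, and the conformal map $g^j\colon A_j\to A_0$ sends $z$ into $A_q\sm A_{2q}$. Composing the inverse branches and using (i), we see that $\LL$ reaches $(A_0,E_A)$ at time $r+k+j$.

In both alternatives the time is at least $k$, and one of them occurs infinitely often.
\end{proof}

\section{The Proof}
\label{sec:proof}

\subsection{Annuli in Parameter Space}

\begin{proposition}[Parameter Annuli]
\label{prop:annuli}
For every target $(X,E)$ there are $\mu>0$ and $t_0$ with the following property. If a decoration $\LL\subset\WW_5$ reaches $(X,E)$ at a time $t\ge t_0$, then there is a simply connected domain $\UU\subset\{G<d^{-pt}\}$ that contains an annulus of modulus at least $\mu$ surrounding $\LL$.
\end{proposition}

\begin{proof}
Put
\[
\VV=\WW_2\cap\{G<1/2\},\qquad \VV'=\WW_3\cap\{G<1/4\}\Subset\VV,
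\]
and fix $c_*\in\VV$. Over $\VV$, the boundaries of the strips and sectors of Section~\ref{sec:comb} move holomorphically, and so does the set $\{G_c\ge1/2\}$, by means of $\phi_c^{-1}\circ\phi_{c_*}$. Extend this motion to a motion $h_c$ of $\C$. It respects $X_c$, $E_c$, and the Jordan domain
\[
D_c=X_c\cap\{G_c<1\}.
\]
Let $m=pt$ and $F(c)=f_c^m(c)$. Define $\UU$ to be the component of the open set $\{c\in\VV: F(c)\in D_c\}$ that contains $\LL$. On $\UU$ we have $G(c)=d^{-m}G_c(F(c))<d^{-m}$.

\smallskip
\emph{Step 1: the external angles in $\UU$.} For $c\in\UU$, let $P_c$ be the component of $f_c^{-m}(X_c)$ containing $c$. Since $X_c$ is nice and contains $f_c^m(c)$, none of the points $c,f_c(c),\dots,f_c^m(c)$ lies on $\partial X_c$. So, locally in $\UU$, the motion of $\partial X_c$ lifts to a motion of the ray pairs forming $f_c^{-m}(\partial X_c)$, and these never meet $c$. As $\UU$ is connected, the set $I$ of angles of $P_c$ does not depend on $c\in\UU$.

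For some $c\in\LL$, the map $f_c^m\colon P_c\to X_c$ is conformal. Hence multiplication by $d^m$ is injective on $I$, and $I$ consists of at most two arcs, each of length at most $d^{-m}$.

Finally, the external angle of any $c\in\UU\sm\MM$ belongs to $I$. Indeed, the dynamic ray segment from $c$ to infinity has this angle, and it cannot cross the rays bounding $P_c$.

\smallskip
\emph{Step 2: $\UU\subset\VV'$ for large $t$.} The rays bounding $\WW_3,\WW_4,\WW_5$ have six distinct angles. Choose $t_0\ge1$ so that $d^{-pt_0}$ is less than the distance between any two of them. Then $I$ contains at most two of these angles.

Suppose that $\UU\not\subset\WW_3$. Since $\UU$ is connected and meets $\WW_5$, it meets the boundaries of all three wakes. Since it is open, it meets a bounding ray of each. By Step~1, $I$ then contains three of the six angles, a contradiction. So $\UU\subset\WW_3$, and $G<d^{-m}\le1/4$ on $\UU$.

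\smallskip
\emph{Step 3: counting zeros.} By Step~2 we have $\ovl\UU\subset\VV$, and so $F(c)\in\partial D_c$ for $c\in\partial\UU$. Thus for $w\in D_{c_*}$ the function $F(c)-h_c(w)$ has no zeros on $\partial\UU$. By Rouch\'e's theorem, its number of zeros in $\UU$ is finite and independent of $w$. This number is positive because $\UU\ne\emptyset$.

If $w$ has height greater than $1/2$, the equation $F(c)=h_c(w)$ reads
\[
\Phi(c)^{d^m}=\phi_{c_*}(w).
\]
Its solutions are simple and all have the same height. Those in $\UU$ have their angles in $I$, where multiplication by $d^m$ is injective. So there is at most one of them, and the number of zeros is one for every $w\in D_{c_*}$.

\smallskip
By Proposition~\ref{prop:lambda}(b), the map $\chi(c)=h_c^{-1}(F(c))$ is a $\kappa$-quasiconformal homeomorphism $\UU\to D_{c_*}$, with $\kappa$ independent of $\LL$ and $t$. For $c\in\LL$, the point $F(c)$ lies in $E_c$ and has height zero. Hence $\chi(\LL)$ lies in the fixed compact set
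\[
\ovl{E_{c_*}}\cap\{G_{c_*}\le1/2\}\subset D_{c_*}.
\]
Surround this set by an annulus $R\subset D_{c_*}$. Then $\chi^{-1}(R)$ surrounds $\LL$ and has modulus at least $\mu=\operatorname{mod}(R)/\kappa$.
\end{proof}

\subsection{Proof of the Decoration Theorem}

Suppose that infinitely many decorations have diameter at least $\eps$. By Lemma~\ref{lem:chain} and Proposition~\ref{prop:pullback}, there is a sequence $\LL_\nu\subset\WW_5$ of such decorations that reach one target at times $t_\nu\to\infty$. We may assume that their tips $a_\nu$ converge to a point $a\in\partial\MM$.

For large $\nu$, let $\UU_\nu$ be given by Proposition~\ref{prop:annuli}. If an annulus of modulus at least $\mu$ surrounds a set of diameter at least $\eps$, then the set is at distance at least $\delta=\delta(\mu,\eps)>0$ from the unbounded complementary component. So $\UU_\nu$ contains the disk of radius $\delta$ about $a_\nu$. It follows that $G<d^{-pt_\nu}$ on the disk of radius $\delta/2$ about $a$, for all large $\nu$. Hence $G$ vanishes on this disk, and the disk lies in $\MM$. This contradicts $a\in\partial\MM$. \qed

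\end{document}
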